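# Honest and Adaptive Inference on Time-Varying Parameters of Unknown Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that are valid over a Hölder class cannot adapt to unknown smoothness. We show that this obstacle disappears when a time-varying parameter is driven by independent shocks, as in random walk, stochastic volatility, random break and stochastic trend models. We obtain three results. First, one interval has finite-sample coverage at a given date for every sequence of shock variances, and its length is of order $T^{-\alpha/(2\alpha+1)}$ when the path has smoothness $\alpha$. It requires no smoothness bound or self-similarity constant and loses no logarithmic factor. Second, for structural time series models the same construction gives honest and adaptive simultaneous bands. Third, the local constant interval is shortest, up to a constant, at every law in its class. For Gaussian random walks we also find the exact order of the dependence on the level: coverage $1-q$ requires a critical value of order $1/q$, as for the Cauchy distribution.

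## 1 Introduction

Consider the regression
$$y_i=x_i'\beta_i+\varepsilon_i,\qquad i=1,\dots,T,\tag{1}$$
and suppose we want a confidence interval for one coefficient, $\theta_t=\ell'\beta_t$, at a given date $t$.

Kernel methods for this problem go back to Robinson (1989) for smooth paths and to Giraitis, Kapetanios and Yates (2014) for random walks. Nishi (2024) places these and other models on one scale, the classes TVP($\alpha$), and shows that lengths close to $T^{-\alpha/(2\alpha+1)}$ are available when the smoothness $\alpha$ is known. That paper also proposes data-driven bandwidths, but does not establish coverage after selection. In its random walk simulations, cross-validated 95% intervals cover 73–78% of the time. We ask whether an interval can be both *honest*, meaning valid uniformly over the models entertained, and *adaptive*, meaning as short in order as if the model were known.

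For Hölder classes the answer is negative (Low, 1997; Genovese and Wasserman, 2008), and three remedies have been studied. One is to assume that the path is self-similar (Picard and Tribouley, 2000; Giné and Nickl, 2010; Bull, 2012). This introduces a constant that cannot be adapted to (Armstrong, 2021). Draws from particular priors satisfy such conditions (Hoffmann and Nickl, 2011; Szabó, van der Vaart and van Zanten, 2015; Sniekers and van der Vaart, 2015), but those results rely on regularity of the prior. A second remedy is to assume that the path is monotone or convex (Dümbgen, 2003; Cai, Low and Xia, 2013), which excludes random walks. A third is to cover only most dates, which permits adaptation over a limited range of smoothness (Cai, Low and Ma, 2014).

We use a feature that most stochastic models of parameter change already have: the path is a sum of responses to independent shocks. Coverage is taken over the shocks as well as the errors, as it is for random parameters in Nishi (2024).

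Our first contribution is an interval that is honest in finite samples over this whole class and adapts fully (Theorem 1). The number, dates and variances of the shocks are unrestricted, so there may be more unknown variances than observations. The result applies to (1) with heteroskedastic errors and predetermined regressors.

Our second contribution is a simultaneous band with the same properties for structural time series models (Theorem 2). Its proof shows that a Gaussian random walk with *any* variance sequence is self-similar in mean square, with a universal constant.

Our third contribution is a set of lower bounds. The local constant interval is optimal at each individual law, and the critical value must grow like $1/q$ (Theorem 3). Adaptation fails if the shocks are only assumed to be martingale differences (Proposition 2). To our knowledge, honest adaptive inference was not previously known to be possible even for the Gaussian random walk with unrestricted variances.

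The idea is simple. Low's bound rests on a bump that rises just before $t$ and falls back just after. With independent shocks, such a bump requires a coincidence. Let $U$ and $V$ be the errors of averages taken to the left and to the right of $t$. If they are independent centered normals, the ratio of the unobserved $|U+V|$ to the observed $|U-V|$ has at most a Cauchy tail, whatever the variances. This is the two-group $t$-test of Bakirov and Székely (2006) and Ibragimov and Müller (2010). Bias is also treated as random by Armstrong, Kolesár and Plagborg-Møller (2022), and by Andrews, Barnhard and Carlson (2026), who scale an interval by a $J$-statistic under rotation-invariant priors. Our task is to make such a comparison hold at a data-driven bandwidth, at higher orders of smoothness, and uniformly over dates.

Section 2 defines the class. Section 3 gives the interval and the band, Section 4 gives the lower bounds, and Section 5 concludes. Proofs are in Appendices A and B.

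**Notation.** $\Delta f_i=f_{i+1}-f_i$, and $L$ is the lag operator. $|\cdot|$ denotes Euclidean norm, cardinality or length. For an interval $I$ of dates, $\langle f,g\rangle_I=|I|^{-1}\sum_{i\in I}f_ig_i$, with norm $\|\cdot\|_I$. The least squares projections on $I$ onto polynomials of degree less than $m$ and less than $2m$ are $\Pi^0_I$ and $\Pi_I$, and $D_I=\Pi_I-\Pi_I^0$. The constant $C$ depends only on $m$ and may change between appearances.

## 2 Shocks to Time-Varying Parameters

Fix an integer $m\ge1$. The choices $m=1$ and $m=2$ will correspond to local constant and local linear estimation.

**Definition 1.** A sequence $\psi$ is *$m$-regular* if $\Delta^m\psi$ changes sign at most $m-1$ times, zeros being ignored. The path $\theta=(\theta_1,\dots,\theta_T)$ belongs to the class IS($m$) if, conditionally on some $\sigma$-field $\mathcal V$,
$$\theta=\psi_0+\sum_{n}\xi_n\psi_n,\tag{2}$$
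where the sum is finite, $\psi_0,\psi_1,\dots$ are nonrandom and $m$-regular, and the $\xi_n$ are independent with mean zero and log-concave (possibly degenerate) distributions.

Thus $\psi_n$ is the impulse response to shock $\xi_n$, and $\mathcal V$ holds variables such as volatilities and break dates. None of these is known to the researcher. For $m=1$ each response is monotone, and for $m=2$ it has at most one inflection. The realized path need have no particular shape, since its support can be all of $\mathbb R^T$.

**Example 1 (Random walks).** A step $1\{i\ge n\}$ is $m$-regular for every $m$. Hence $\theta_i=\mu+\sum_{n\le i}\sigma_nu_n$, with i.i.d. standard normal $u_n$, belongs to every IS($m$) for any volatility process $(\sigma_n)$ independent of $(u_n)$. This covers stochastic volatility, Student, spike-and-slab and horseshoe innovations. Arbitrary independent symmetric unimodal increments are also covered, because they are scale mixtures of uniforms.

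**Example 2 (Breaks and transitions).** The class contains any number of breaks at unknown dates, with independent symmetric unimodal sizes of any order of magnitude. For $m=1$, each break may be spread over time by its own unknown monotone transition.

**Example 3 (Stochastic trends).** The impulse response of $(1-L)^{-d}$ is $m$-regular for every $d\ge1$. Indeed, the coefficients $\prod_{u=1}^n(u-1-m+d)/u$ of $(1-L)^{m-d}$ change sign at most $m-1$ times. So IS($m$) contains the fractional trend
$$\theta_i=T^{-\alpha}(1-L)^{-(\alpha+1/2)}\big(u_i1\{i\ge1\}\big),\qquad\alpha\ge1/2.\tag{3}$$
It also contains the structural model (Harvey, 1989) with unrestricted variances,
$$\theta=\psi_0+\sum_{l=0}^{m-1}\sum_{n=1}^T\xi_{n,l}\psi_{n,l},\qquad\psi_{n,l}(i)=\binom{i-n+l}{l}1\{i\ge n\},\tag{4}$$
in which $l=0$ gives level shocks and $l=1$ gives slope shocks.

**Example 4 (Mixtures).** Independent components of the above kinds may be added to one another and to a deterministic $m$-regular $\psi_0$. For $m=2$, this $\psi_0$ may be any convex, concave or S-shaped function of $i/T$.

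## 3 Finite-Sample Theory

### 3.1 Assumptions

We work with observations $z_i=\theta_i+e_i$. Proposition 1 below produces them from (1). Let
$$k_0=0,\qquad k_j=m4^j\quad(1\le j\le J),\qquad K=k_J$$
be the candidate half-widths of the window. We consider dates with $K<t\le T-K$. For intervals with $|I|\le2K+1$, put $Q_I=|I|\,\|\Pi_Ie\|_I^2/(2m)$. Each result uses one of the following conditions.

**Assumption 1.** For a noise level $\sigma>0$, which may be $\mathcal V$-measurable:

- (a) $E[Q_I\mid\mathcal V,\theta]\le\sigma^2$ for all $I$.
- (b) $E[Q_I\mid\mathcal V]\le\sigma^2$ for all $I$.
- (c) $E[\max_IQ_I\mid\mathcal V]\le\sigma^2$.

Part (a) holds if $e$ has mean zero, is independent of $(\mathcal V,\theta)$, and has a covariance matrix with eigenvalues at most $\sigma^2$. Part (b) is weaker and permits any dependence between the shocks and the noise. For Gaussian noise with bounded covariance eigenvalues, part (c) holds with $\sigma$ of order $\sqrt{\log T}$.

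In model (1), let $|\ell|=1$ and $g_0=0$, and compute
$$w_i=\frac{x_i'(g_{i-1}+\ell)}{1+|x_i|^2},\qquad g_i=g_{i-1}+\ell-w_ix_i,\qquad z_i=w_iy_i.\tag{5}$$
These weights are a variant of the predictable decorrelation of Deshpande et al. (2018). Write $A_i=x_ix_i'/(1+|x_i|^2)$ and $\|\beta\|_*=\max_i|\beta_i|+(\sum_i|\Delta\beta_i|^2)^{1/2}$.

**Assumption 2.** There is a filtration with $\mathcal V\subset\mathcal F_0$ such that $x_i$ is $\mathcal F_{i-1}$-measurable and $\varepsilon_i$ is a martingale difference with $E[\varepsilon_i^2\mid\mathcal F_{i-1}]\le\sigma_\varepsilon^2(1+|x_i|^2)$. For some $n_0$ and $\lambda_0>0$, the smallest eigenvalue of $E[\sum_{l=1}^{n_0}A_{i+l}\mid\mathcal F_{i-1}]$ is at least $\lambda_0$ for $1\le i\le T-n_0$.

The eigenvalue condition holds, for example, for i.i.d. regressors that are not collinear. It also holds for a first-order autoregression without intercept, with i.i.d. nondegenerate errors and any exogenous coefficient path.

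**Proposition 1.** *Under Assumption 2, for any $\bar b>0$, the noise $(z_i-\theta_i)1\{\|\beta\|_*\le\bar b\}$ satisfies Assumption 1(b) with $\sigma=Cn_0^3(\sigma_\varepsilon+\bar b)/\lambda_0$. It satisfies Assumption 1(a) if the path $\beta$ is $\mathcal F_0$-measurable.*

*If the eigenvalue bound holds without the expectation, and $\varepsilon_i$ is conditionally sub-Gaussian with variance proxy $\sigma_\varepsilon^2(1+|x_i|^2)$, it satisfies Assumption 1(c) with $\sigma$ multiplied by $\sqrt{\log T}$.*

The coverage bounds below therefore apply to (1) after adding $P(\|\beta\|_*>\bar b\mid\mathcal V)$. The bound $\bar b$ restricts the size of the path and allows jumps of fixed height. For rescaled random walks, $\|\beta\|_*=O_p(1)$. Only the coefficient of interest has to belong to IS($m$).

### 3.2 Properties of the interval

Let $I_{t,j}=[t-k_j,t+k_j]$ and $s_j=2^{-j}\sigma$, and write $\|D_{t,j}f\|$ for $\|D_If\|_I$ with $I=I_{t,j}$. Let $\hat\theta_{t,j}$ be the value at $t$ of the least squares polynomial of degree $m-1$ fitted to $\{z_i:|i-t|\le k_j/4\}$. For $j=0$ this means $\hat\theta_{t,0}=z_t$ and $D_{t,0}=0$. Define
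$$\hat r_j=s_j+\frac{\|D_{t,j}z\|^2}{s_j},\qquad\hat\jmath=\arg\min_{0\le j\le J}\hat r_j,\qquad \mathrm{CI}_t(c)=\big[\hat\theta_{t,\hat\jmath}\pm c\,\hat r_{\hat\jmath}\big].\tag{6}$$

Up to constants, $\hat r_j$ is the standard error times one plus the Wald statistic for degree $m-1$ against degree $2m-1$. When $m=1$, that statistic tests for a linear trend in the window. Choosing among geometric windows by such statistics is in the spirit of Lepski (1990) and Cai, Low and Xia (2013).

Our benchmark is the error at the infeasible window that balances parameter variation against noise:
$$v_j^2=E\big[\|D_{t,j}\theta\|^2\mid\mathcal V\big],\qquad r_t=\min\{s_j:v_j\le s_j\}.\tag{7}$$

**Theorem 1.** *Let $\theta$ belong to IS($m$), and let $c>0$.*

*(a) Under Assumption 1(a),*
$$P\big(\theta_t\notin\mathrm{CI}_t(c)\mid\mathcal V\big)\le C/c.$$

*(b) Under Assumption 1(b), $E[\hat r_{\hat\jmath}\mid\mathcal V]\le5r_t$.*

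*(c) Under Assumption 1(b), let $\sigma$ be replaced in (6) by any positive statistic $\hat\sigma$. Then, for every $M\ge1$,*
$$P\big(\theta_t\notin\mathrm{CI}_t(c)\mid\mathcal V\big)\le C(M^2/c)^{1/3}+P\big(\hat\sigma/\sigma\notin[1/M,M]\mid\mathcal V\big).$$

By parts (a) and (b), the choice $c=C/q$ gives coverage $1-q$ and expected length at most $10Cr_t/q$. The constant does not depend on $T$, on the number of windows, or on the law of $\theta$. Part (c) shows that a larger constant accommodates endogenous shocks and an estimated noise level.

**Corollary 1.** *Let Assumption 1(b) hold with $\sigma$ fixed, and let $K\ge T^{2\alpha/(2\alpha+1)}$. Suppose that, for $k\asymp T^{2\alpha/(2\alpha+1)}$, the path is uniformly within $O_p((k/T)^\alpha)$ of a polynomial of degree less than $m$ on $[t-k,t+k]$. Then, for fixed $c$,*
$$|\mathrm{CI}_t(c)|=O_p\big(T^{-\alpha/(2\alpha+1)}\big).$$

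The hypothesis holds for every path in Nishi's type-a TVP($\alpha$) class, and for Hölder functions with exponent $\alpha\le m$. Undersmoothed intervals only approach this rate, even when $\alpha$ is known.

**Example 1 (Continued).** Here $v_j^2\le\sum_{|n-t|\le k_j}\sigma_n^2$. With $K\asymp T$, the same interval has length $O_p(T^{-1/2})$ when $\sigma_n=0$ and $O_p(T^{-1/4})$ when $\sigma_n^2=1/T$. It has length $O_p(T^{-\alpha/(2\alpha+1)})$ when $\sigma_n^2=T^{-2\alpha}(1+|n-t|)^{2\alpha-1}$, for any $\alpha>0$. A break of any size outside the benchmark window does not change $r_t$. A break inside it may lengthen the interval, but coverage is preserved.

**Example 4 (Continued).** Theorem 1 uses only the data in $[t-K,t+K]$, so regularity is needed only there. With $m=2$ and $K\asymp T/\log T$, any twice continuously differentiable $\psi_0$ with finitely many inflection points is admissible for large $T$. The interval has length $O_p(T^{-2/5})$ if $\theta=\psi_0$. It remains valid if a random walk of any size is added.

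**Remark 1.** Suppose $e$ is exogenous Gaussian white noise with unknown variance. Take $\hat\sigma^2=\sum_i(\Delta z_i)^2/(2T-2)$ and $\sigma^2=E[\hat\sigma^2\mid\mathcal V]$, which is at least the noise variance. By (A.1) below and Markov's inequality, the last term in Theorem 1(c) is at most $4/M$. Setting $M=c^{1/5}$ bounds the noncoverage by $Cc^{-1/5}$. In this case the interval requires no knowledge of either the noise variance or the shock variances.

**Remark 2.** An arbitrary extra term bounded by $\sigma/\sqrt K$ can be counted as noise, at the cost of tripling $\sigma$ and adding one to $c$. This covers threshold effects of size $T^{-a}$ when $K\le\sigma^2T^{2a}$, in line with the bandwidth restriction that Nishi (2024) finds for type-b parameters.

### 3.3 Simultaneous bands

Let $\mathcal T$ be any set of dates in $(K,T-K]$. In (6) and (7), replace $\|D_{t,j}\,\cdot\,\|$ by $\max_{t\in\mathcal T}\|D_{t,j}\,\cdot\,\|$. This yields one window $\hat\jmath$ and one radius $\hat r_{\hat\jmath}$ for all dates, and a benchmark $r_{\mathcal T}$.

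**Theorem 2.** *Let $\theta$ be the member (4) of IS($m$), with shocks that are symmetric given $\mathcal V$. Under Assumption 1(c),*
$$P\Big(\max_{t\in\mathcal T}|\hat\theta_{t,\hat\jmath}-\theta_t|>c\,\hat r_{\hat\jmath}\;\Big|\;\mathcal V\Big)\le Cc^{-1/3},\qquad E[\hat r_{\hat\jmath}\mid\mathcal V]\le5r_{\mathcal T}.$$

Take $\sigma\asymp\sqrt{\log T}$ and $K\asymp T$. For a Hölder path with exponent $\alpha\le m$ we have $v_j=O((k_j/T)^\alpha)$. The width is then $O_p((\log T/T)^{\alpha/(2\alpha+1)})$, the usual sup-norm rate. For the rescaled Gaussian random walk, $v_j=O((k_j\log T/T)^{1/2})$ and the width is $O_p(T^{-1/4}\sqrt{\log T})$.

## 4 On Interval Length: Optimality and Limits

In this section the $e_i$ are i.i.d. $N(0,\sigma^2)$ and independent of $\mathcal V$ and the shocks, and $\sigma$ is known.

### 4.1 Optimality at each law

As in Cai, Low and Xia (2013), we bound the length at each individual model. A competing interval may thus be designed for the true law, provided that it is honest.

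For a Gaussian path $\theta=\psi_0+\Psi\xi$ with $\xi\sim N(0,I)$, let $H_i=1\{i>t\}$ and define
$$\omega_t^{-2}=\min_b\big\{|b|^2+\sigma^{-2}|H-\Psi b|^2\big\}=H'(\Psi\Psi'+\sigma^2I)^{-1}H.\tag{8}$$
This $\omega_t$ is the standard error of the generalized least squares estimate of a level shift just after $t$.

**Theorem 3.** *Let $q\le1/4$ and $K\ge T/20$. Let $\mathrm{CI}$ be any interval that covers $\theta_t$ with probability at least $1-q$ throughout IS($m$).*

*(a) If $m=1$, then $P(|\mathrm{CI}|\ge r_t/C\mid\mathcal V)\ge1/4$ for every $\theta$ in IS(1).*

*(b) For every $\theta$ of the form (2) with Gaussian shocks and trivial $\mathcal V$,*
$$P\Big(|\mathrm{CI}|>\frac{\min\{\omega_t/q,\sigma\}}{480}\Big)\ge\frac12.$$

*(c) If $m=1$, every Gaussian random walk has $\omega_t\ge r_t/C$, whatever its variances. For any $m$, the trend (3) with $1/2\le\alpha<m$ and fixed $\sigma$ has $r_t=O(T^{-\alpha/(2\alpha+1)})$ and $\omega_t^{-1}=O(T^{\alpha/(2\alpha+1)})$.*

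By part (a), at a fixed level the local constant interval cannot be improved by more than a constant factor at any law in IS(1). Parts (b) and (c), with Theorem 1, say more for Gaussian random walks. At every variance sequence and every $q\le1/4$ with $r_t\le q\sigma$,
$$\inf_{\text{honest }\mathrm{CI}}E|\mathrm{CI}|\asymp\frac{r_t}{q},$$
with absolute constants, and (6) attains this order. For the fractional trends, the optimal length is likewise of order $T^{-\alpha/(2\alpha+1)}/q$.

If the variances were known, a normal critical value of order $\sqrt{\log(1/q)}$ would suffice. Not knowing them leaves the rate in $T$ for (3) unchanged, but forces a Cauchy-type critical value.

### 4.2 When adaptation fails

The next result shows why Definition 1 cannot be relaxed in several natural directions. Let $\vartheta$ be one of the following paths.

1. A transitory shock: $\vartheta_i=1\{i=t\}$.
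2. A random walk with two-point increments: $\vartheta_i=\xi_11\{i\ge t\}+\xi_21\{i>t\}$, with independent random signs $\xi_1,\xi_2$.
3. A martingale with volatility feedback: $\vartheta_i=0$ for $i<t$, $\vartheta_t=U_t$, and $\vartheta_i=\vartheta_{i-1}(1+U_i)$ for $i>t$, with $U_i$ i.i.d. uniform on $[-1,1]$.

**Proposition 2.** *Suppose an interval has coverage at least $0.9$ at $\theta=\tau\vartheta$ for all $\tau\ge0$. Then, at $\theta=0$, its length is at least $\sigma/C$ with probability at least $1/2$, for every $T$.*

So the interval cannot shrink even when the parameter is constant. At $t=T$ the first path is a step, which shows that observations on both sides of $t$ are also necessary.

## 5 Conclusion

For parameters driven by independent permanent shocks, valid inference does not require knowing the smoothness of the path. One rule for choosing the window gives finite-sample coverage and adaptive length for smooth paths, random walks, breaks and their mixtures.

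The results determine orders of magnitude. We have not computed or optimized $C$, and Theorem 3 implies that any interval valid over the whole class is wide at high confidence levels. Numerical calibration of $c$ remains to be done. We also leave open optimality at every law for $m\ge2$, and simultaneous bands whose width varies with the date.

## Appendix A: Proofs of the Main Results

All probabilities are conditional on $\mathcal V$. The path (2) is then log-concave, being an affine image of a log-concave vector. We use the following known facts.

**(F1)** If $Y$ is a seminorm of a log-concave vector, then $P(Y>uy)\le P(Y>y)^{(u+1)/2}$ for $u\ge1$ and $y>0$ (Guédon, 1999). With $p=P(Y\le y)$, integration gives $EY^2\le y^2(1+8/p^2)$. Hence
$$P(Y\le y)\le3y/(EY^2)^{1/2}.\tag{A.1}$$

**(F2)** A log-concave density on $\mathbb R^2$ with mean zero and identity covariance is bounded by $Ce^{-|u|/C}$, with $C$ absolute (Kim and Samworth, 2016).

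**(F3)** For independent symmetric $\eta_n$ and numbers $|a_n|\le1$, both $P(\max_N|\sum_{n\le N}\eta_n|>x)$ and $P(|\sum a_n\eta_n|>x)$ are at most $2P(|\sum\eta_n|>x)$ (Ledoux and Talagrand, 1991, Proposition 2.3 and Theorem 4.4).

**(F4)** A divided difference of $f$ of order $l$ at distinct integers is a convex combination of the values $\Delta^lf_i/l!$ with $[i,i+l]$ inside their range (de Boor, 2005).

**(F5)** A polynomial $g$ of degree less than $2m$ satisfies $\max_I|g|\le C\|g\|_I$. This is trivial for bounded $|I|$. For large $|I|$ it follows from convergence of the Gram matrix of the rescaled monomials.

For $I=[t-k,t+k]$, call a weight vector $a$ *admissible* if it is supported on $[t-k/2,t+k/2]$, has $\sum|a_i|\le1$, and annihilates polynomials of degree less than $m$. Let $X_I(f)=\sup|\sum a_if_i|$ over admissible $a$. The first lemma uses the classical device of interpolating at sign changes (Karlin and Studden, 1966).

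**Lemma 1.** *Let $k\ge4m$ be even and $I=[t-k,t+k]$.*

*(i) If $\psi$ is $m$-regular on $I$, then $X_I(\psi)\le C\|D_I\psi\|_I$.*

*(ii) If $|n-t|\le k/2$ and $0\le l<m$, then $\|D_I\psi_{n,l}\|_I\ge k^l/C$.*

**Proof.** Set $t=0$, and let $\mu=\Delta^m\psi$ on $I^-=[-k,k-m]$. The adjoint of $\Delta$ is $\Delta^*f_i=f_{i-1}-f_i$. Define
$$w(x)=k^{-2m}\prod_{l=1}^m(x+k+l)(k-m+l-x).$$
This polynomial is positive on $I^-$ and vanishes at the $m$ integers on either side. On $[-3k/4,k/2]$, each linear factor lies between $k/4$ and $2k$.

Let $Q$ be a polynomial in $x/k$ of degree less than $m$, with coefficients bounded by $A$. Because of the zeros of $w$, summation by parts gives $\sum_{I^-}wQ\mu=\sum_Ig\psi$ for every $\psi$, where $g=(\Delta^*)^m(wQ)$. This $g$ is a polynomial of degree less than $2m$, and $|g|\le CAk^{-m}$ on $I$. The same identity shows that $g$ is orthogonal on $I$ to polynomials of degree less than $m$. Thus $\sum_Ig\psi=\sum_Ig\,D_I\psi$, and
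$$\Big|\sum_{I^-}wQ\mu\Big|\le CAk^{1-m}\|D_I\psi\|_I.\tag{A.2}$$

(i) Let $a$ be admissible. Put $\kappa_0=a$ and $\kappa_{l+1}(i)=-\sum_{n\le i}\kappa_l(n)$. For $1\le l\le m$, the sequence $\kappa_l$ is supported on $[-k/2,k/2-l]$ and bounded by $k^{l-1}$. So $\kappa=\kappa_m$ satisfies $\sum a\psi=\sum\kappa\mu$ and $|\Delta^l\kappa|\le k^{m-1-l}$ for $l<m$.

Let $f=\kappa/w$ on $I^-$. On $[-3k/4,k/2]$ the $l$th derivative of $1/w$ is bounded by $Ck^{-l}$. Leibniz's rule therefore gives $|\Delta^lf|\le Ck^{m-1-l}$ for $l<m$. By (F4), divided differences of order $l$ obey the same bound.

Suppose $\mu$ has $\nu\le m-1$ sign changes. Let $n_1<\dots<n_\nu$ be the last indices of its first $\nu$ runs of constant sign, and put $R(x)=\prod_l(x-n_l)$. Then $R\mu$ has one sign. Let $Q$ be the polynomial of degree less than $\nu$ that interpolates $f$ at these points, with $Q=0$ and $R=1$ if $\nu=0$.

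By Newton's formula, the coefficients of $Q$ in $x/k$ are at most $Ck^{m-1}$, and $|f-Q|\le Ck^{m-1-\nu}|R|$ on $I^-$. The coefficients of $R$ in $x/k$ are at most $Ck^\nu$. By (A.2),
$$\Big|\sum wf\mu\Big|\le\Big|\sum wQ\mu\Big|+Ck^{m-1-\nu}\Big|\sum wR\mu\Big|\le C\|D_I\psi\|_I.$$

(ii) For $\psi=\psi_{n,l}$, the sequence $\mu$ is supported on $[n-m,n-l-1]$ and $\mu_{n-m}=1$. Take $Q(x)=\prod_{u=n-m+1}^{n-l-1}(x-u)$, for which $A\le Ck^{m-l-1}$. The left side of (A.2) is at least $w(n-m)\ge4^{-2m}$, and the claim follows. ∎

Write $\hat\theta_{t,j}-\theta_t=B_j+N_j$, where $B_j$ is linear in $\theta$ and $N_j$ is linear in $e$. By (F5) and Assumption 1(b),
$$EN_j^2\le Cs_j^2,\qquad E\|D_{t,j}e\|^2\le s_j^2.\tag{A.3}$$
Under Assumption 1(a), these bounds also hold conditionally on $\theta$.

**Lemma 2.** *If $\theta$ belongs to IS($m$), then $EB_j^2\le Cv_j^2$, and $v_i\le Cv_j$ for $i<j$.*

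**Proof.** We have $B_0=v_0=0$. Let $j\ge1$ and let $a$ be admissible for $I_{t,j}$. Since the shocks are centered and independent, Lemma 1(i) gives
$$E(a'\theta)^2=(a'\psi_0)^2+\sum_nE\xi_n^2\,(a'\psi_n)^2\le C\Big(\|D_{t,j}\psi_0\|^2+\sum_nE\xi_n^2\,\|D_{t,j}\psi_n\|^2\Big)=Cv_j^2.$$
By (F5), $B_j/C$ has the form $a'\theta$. For $1\le i<j$ we have $\|D_{t,i}\theta\|^2=\sum_{u=m}^{2m-1}\langle\phi_u,\theta\rangle^2$, where the $\phi_u$ are the orthonormal polynomials on $I_{t,i}$. Each $\langle\phi_u,\theta\rangle$ also has the form $a'\theta$. ∎

Put $\rho_j=v_j/s_j$. Let $j^*$ be the largest $j$ with $\rho_j\le1$, so that $r_t=s_{j^*}$. Lemma 2 gives $\rho_i\le C2^{i-j}\rho_j$ for $i<j$. Summing geometric series, for $x>0$ and $1/4\le\gamma\le2$,
$$\sum_{j:\rho_j\le x}\rho_j^\gamma\le Cx^\gamma,\qquad\sum_{j:\rho_j>x}\rho_j^{-\gamma}\le Cx^{-\gamma}.\tag{A.4}$$
This is why the number of windows never enters the bounds.

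**Lemma 3.** *If $(B,Y)$ is log-concave, $EB^2\le1$ and $EY^2=\rho^2>0$, then $E[(1+B^2)(1+Y^2)^{-3/4}]\le C/\rho$.*

**Proof.** By adding small independent normals and using Fatou's lemma, we may assume a nonsingular covariance and $EB^2\le2$. Write $Y=\mu+\tau U_1$ and $B=b_0+b_1U_1+b_2U_2$, where $U$ has mean zero and identity covariance. Then $1+B^2\le3(1+|U|^2)$. By (F2), the expectation is at most
$$C\int\big(1+(\mu+\tau u)^2\big)^{-3/4}e^{-|u|/C}\,du.$$
If $\tau\ge|\mu|$, this is at most $C/\tau$. If $\tau<|\mu|$, the region $|u|\le|\mu|/(2\tau)$ contributes at most $C(1+\mu^2/4)^{-3/4}\le C/|\mu|$. The remainder contributes at most $C\tau^{-1}e^{-|\mu|/(C\tau)}\le C/|\mu|$. Finally, $\rho^2=\mu^2+\tau^2$. ∎

**Lemma 4.** *Let $v_j\ge0$ be any numbers with $v_0=0$ and $v_i\le Cv_j$ for $i<j$, and define $\rho_j$ and $j^*$ as above. Let $Z_j,Y_j,\hat Y_j$ be nonnegative random variables such that*
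$$EZ_j^2\le C(s_j^2+v_j^2),\qquad EY_j^2=v_j^2,\qquad E(\hat Y_j-Y_j)^2\le s_j^2,$$
*and such that $Y_j$ satisfies (A.1). Put $\hat r_j=s_j+\hat Y_j^2/s_j$. Then $E\hat r_{j^*}\le5s_{j^*}$, and for $c,M\ge1$,*
$$P\big(\exists j:\ \hat r_j\le M^2\hat r_{j^*},\ Z_j>c\hat r_j\big)\le C\big(M/c+c^{-1/3}\big).$$

**Proof.** The first claim follows from $E\hat Y_{j^*}^2\le4s_{j^*}^2$.

For $j\le j^*$ we have $\rho_j\le C$. By the Cauchy–Schwarz and Markov inequalities, the probability of the $j$th event is at most
$$P(Z_j>cs_j)^{1/2}\,P(M^2\hat r_{j^*}\ge s_j)^{1/2}\le CMc^{-1}2^{(j-j^*)/2}.$$
These terms sum to at most $CM/c$.

For $j>j^*$ we have $\rho_j>1$, and we bound $P(Z_j>c\hat r_j)$ in two ways. Markov's inequality gives $C\rho_j^2/c^2$. Alternatively, the probability is at most
$$P\big(Y_j\le2s_j\rho_j^{3/5}\big)+P\big(|\hat Y_j-Y_j|>s_j\rho_j^{3/5}\big)+P\big(Z_j>s_j\rho_j^{6/5}\big)\le C\rho_j^{-2/5}.$$
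Use the first bound when $\rho_j\le c^{5/6}$ and the second otherwise. By (A.4), the sum is at most $Cc^{-1/3}$. ∎

**Proof of Theorem 1.** (b) Lemma 4 applies with $Z_j=|B_j+N_j|$, $Y_j=\|D_{t,j}\theta\|$ and $\hat Y_j=\|D_{t,j}z\|$, by Lemma 2, (A.1) and (A.3). The claim follows from $\hat r_{\hat\jmath}\le\hat r_{j^*}$.

(c) We may assume $c\ge M^2$. When $\hat\sigma/\sigma\in[1/M,M]$, using $\hat\sigma$ changes each radius by a factor of at most $M$. In terms of the radii based on $\sigma$, the selected index then satisfies $\hat r_j\le M^2\hat r_{j^*}$, and noncoverage implies $Z_j>(c/M)\hat r_j$. Apply Lemma 4.

(a) Write $\hat r_j=s_j(1+W_j)$. Since $1+(a+b)^2\le2(1+a^2)(1+b^2)$,
$$1+\|D_{t,j}\theta\|^2/s_j^2\le2(1+W_j)\big(1+\|D_{t,j}e\|^2/s_j^2\big).$$
The conditional form of (A.3) then gives
$$E\big[(1+W_j)^{-3/4}\mid\theta\big]\le C\big(1+\|D_{t,j}\theta\|^2/s_j^2\big)^{-3/4}.$$
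Suppose $v_j>0$. One of the $m$ coordinates $Y=\langle\phi_u,\theta\rangle/s_j$ of $D_{t,j}\theta/s_j$ has $EY^2\ge\rho_j^2/m$. Lemmas 2 and 3 yield
$$E\big[(1+B_j^2/v_j^2)(1+W_j)^{-3/4}\big]\le C/\rho_j.\tag{A.5}$$

*Bias.* For $\gamma\in\{3/4,2\}$ we have $|B_j|^\gamma\le v_j^\gamma(1+B_j^2/v_j^2)$. Hence (A.5) gives $E(|B_j|/\hat r_j)^\gamma\le C\rho_j^{\gamma-1}$. If $v_j=0$, then $B_j=0$. Apply Markov's inequality with $\gamma=2$ when $\rho_j\le c$, and with $\gamma=3/4$ otherwise. By (A.4),
$$\sum_jP\big(|B_j|>c\hat r_j/2\big)\le Cc^{-2}\sum_{\rho_j\le c}\rho_j+Cc^{-3/4}\sum_{\rho_j>c}\rho_j^{-1/4}\le C/c.$$

*Noise.* For $j\le j^*$, we have $P(\hat\jmath=j)\le P(\hat r_{j^*}\ge s_j)\le5\cdot2^{j-j^*}$. For $j>j^*$, (A.5) gives $E(1+W_j)^{-2}\le C/\rho_j$. By the Cauchy–Schwarz inequality, (A.3) and (A.4),
$$E\frac{|N_{\hat\jmath}|}{\hat r_{\hat\jmath}}\le C\sum_{j\le j^*}2^{(j-j^*)/2}+C\sum_{j>j^*}\rho_j^{-1/2}\le C.$$
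So $P(|N_{\hat\jmath}|>c\hat r_{\hat\jmath}/2)\le C/c$. Adding the two bounds proves (a). ∎

**Proof of Corollary 1.** Choose $j$ with $k_j\asymp T^{2\alpha/(2\alpha+1)}$. The projection $D_{t,j}$ annihilates polynomials of degree less than $m$, so $\|D_{t,j}\theta\|=O_p(s_j)$. With (A.3), this gives $\hat r_{\hat\jmath}\le\hat r_j=O_p(s_j)$. ∎

**Proof of Theorem 2.** Fix $j\ge1$ and write $k=k_j$. Let $Y(f)=\max_{t\in\mathcal T}\|D_{t,j}f\|$, so that $v_j^2=EY(\theta)^2$. Take a maximal subset of $\mathcal T$ whose points are more than $k/4$ apart, and call it the grid. For a grid point $b$, let $X_b=X_{I_{b,j}}$ and $Y_b(f)=\|D_{b,j}f\|$. We claim that
$$E\max_bX_b(\theta)^2\le Cv_j^2.\tag{A.6}$$

Let $\zeta=\theta-\psi_0$ and fix $b$. Only shocks with $|n-b|\le k/2$ contribute to $X_b(\zeta)$, because the other responses are polynomials of degree less than $m$ on that range. By Lemma 1(ii), each contributing shock $(n,l)$ has an index $u\in[m,2m-1]$ with $|\langle\phi_u,\psi_{n,l}\rangle|\ge k^l/C$ on $I_{b,j}$. Divide these shocks into at most $m^2$ groups according to $(l,u)$.

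For $|i-b|\le k/2$ and contributing $n$, the value $\psi_{n,l}(i)$ is nonincreasing in $n$ and lies in $[0,Ck^l]$. By Abel summation, a group $G$ contributes at most $Ck^l\max_N|\sum_{n\in G,\,n\le N}\xi_{n,l}|$ to $X_b(\zeta)$. Apply the first inequality in (F3) to this maximum. Then apply the second with $\eta_{n,l}=\xi_{n,l}\langle\phi_u,\psi_{n,l}\rangle$, taken over all shocks. Since $|\langle\phi_u,\zeta\rangle|\le Y_b(\zeta)$, we obtain
$$P(X_b(\zeta)>Cx)\le4m^2P(Y_b(\zeta)>x),\qquad x>0.$$

Split the grid into eight families by taking every eighth point. Within a family the windows are disjoint. The $Y_b(\zeta)$ are then independent, because each depends only on shocks dated in its window. Within a family, therefore,
$$P\big(\max_bY_b(\zeta)>x\big)\ge\tfrac12\min\Big\{1,\sum_bP(Y_b(\zeta)>x)\Big\}\ge\frac{P(\max_bX_b(\zeta)>Cx)}{8m^2}.$$
Integrating and summing over the families gives $E\max_bX_b(\zeta)^2\le C\,EY(\zeta)^2$. Jensen's inequality gives $Y(\psi_0)\le v_j$, so $EY(\zeta)^2\le4v_j^2$. Lemma 1(i) gives $\max_bX_b(\psi_0)\le Cv_j$. This proves (A.6).

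Every $t\in\mathcal T$ is within $k/4$ of some grid point $b$. As in Lemma 2, the bias of $\hat\theta_{t,j}$ and the norms $\|D_{t,i}\theta\|$ for $i<j$ are then at most $CX_b(\theta)$. So (A.6) bounds the mean square of the maximal bias by $Cv_j^2$, and it gives $v_i\le Cv_j$. Assumption 1(c) gives (A.3) with a maximum over $t$ inside the expectations. Finally, $Y(\theta)$ is a seminorm of a log-concave vector. Lemma 4 with $M=1$ now proves the theorem. ∎

**Proof of Theorem 3.** We use the fact that the total variation distance between $N(a,I)$ and $N(0,I)$ is at most $|a|/2$.

(a) Let $\eta=1/20$. Suppose first that $j^*<J$. Put $j=j^*+1$ and $k=k_j$, so that $v_j>s_j=\sigma/\sqrt k=r_t/2$. Let $G=\theta_{t+k}-\theta_{t-k}$ and $V=EG^2$. Since all responses are monotone, $E(\theta_i-\theta_{i'})^2\le V$ for $i,i'\in I_{t,j}$. In particular, $V\ge v_j^2>s_j^2$.

Let $\pi^\pm$ send $[t-k,t-1]$ to $t-k$, send $[t+1,t+k]$ to $t+k$, send $t$ to $t\pm k$, and fix all other dates. Define
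$$\theta_i^\pm=(1-\epsilon)\theta_i+\epsilon\,\theta_{\pi^\pm(i)},\qquad\epsilon=\eta s_j/\sqrt V<1.$$
The maps $\pi^\pm$ are nondecreasing, so $\theta^\pm$ belong to IS(1). Also $E|\theta^\pm-\theta|^2\le3k\epsilon^2V=3\eta^2\sigma^2$. Conditioning on $\theta$ and using the total variation bound, the interval computed from $\theta+e$ contains each of $\theta_t^\pm$ with probability at least $1-q-\eta$.

Now $\theta_t^+-\theta_t^-=\epsilon G$, and $P(|G|\le\eta\sqrt V)\le3\eta$ by (A.1). Hence $|\mathrm{CI}|\ge\eta^2s_j$ with probability at least $1-2q-5\eta\ge1/4$.

If $j^*=J$, use $\theta^\pm=\theta\pm\eta\sigma/\sqrt T$ in the same way, and note that $r_t=\sigma/\sqrt K\le\sigma\sqrt{20/T}$.

(b) Let $\tau=\min\{\omega_t/q,\sigma\}/120$, and suppose that $P(|\mathrm{CI}|\le\tau/4)>1/2$. With independent $A,B\sim N(0,\tau^2)$, consider
$$\tilde\theta_i=\theta_i+A1\{i\ge t\}+B1\{i>t\},$$
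which belongs to IS($m$). Put $S=A+B$, let $\delta$ be the unit vector at $t$, and let $b$ attain the minimum in (8). Define $\tilde\xi=\xi+Sb$ and $\tilde e=e+S(H-\Psi b)+A\delta$. The data and the target under $\tilde\theta$ are
$$\tilde\theta+e=\psi_0+\Psi\tilde\xi+\tilde e,\qquad\tilde\theta_t=(\psi_0+\Psi\tilde\xi)_t-S(\Psi b)_t+A.$$
Given $(A,S)$, replacing $(\tilde\xi,\tilde e)$ by $(\xi,e)$ changes probabilities by at most $(|S|/\omega_t+|A|/\sigma)/2$. After this replacement, the data and $\xi$ are independent of $(A,S)$. Given $S$, the variable $A$ is $N(S/2,\tau^2/2)$, with density at most $1/(\sqrt\pi\tau)$.

For $|S|\le d_0:=\min\{\omega_t,\sigma\}/10$, the probability of noncoverage given $S$ is therefore at least
$$\frac12\Big(1-\frac1{4\sqrt\pi}\Big)-\frac12\Big(\frac1{10}+\frac1{20}+\frac1{120}\Big)>\frac13.$$
Since $d_0\ge12q\tau$ and $q\le1/4$, concavity gives $P(|S|\le d_0)\ge P(|N(0,1)|\le8q)\ge3.8q$. The noncoverage under $\tilde\theta$ thus exceeds $q$, a contradiction.

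(c) For the random walk, suppose $j^*<J$ and keep the notation of (a), so that $V=\sum_{t-k<n\le t+k}\sigma_n^2$. Take $b_n=\sigma_n/V$ on this range and zero elsewhere. Then $|b|^2=1/V$ and $|H-\Psi b|^2\le2k$, so $\omega_t^{-2}\le3/s_j^2=12/r_t^2$. If $j^*=J$, the choice $b=0$ gives $\omega_t^{-2}\le T/\sigma^2\le20/r_t^2$.

For (3), constants may also depend on $\alpha$ and $\sigma$. On a window of half-width $k$, the weights $\phi_u/|I|$ with $u\ge m$ have $\ell_1$-norm at most one and annihilate polynomials of degree less than $m$. Their Fourier transform is thus bounded by $\min\{1,|k\lambda|^m\}$. Parseval's identity gives
$$v_j^2\le CT^{-2\alpha}\int_{-\pi}^\pi\min\{1,|k_j\lambda|^{2m}\}\,|\lambda|^{-2\alpha-1}d\lambda\le C(k_j/T)^{2\alpha},$$
which yields the bound on $r_t$.

Next let $f=(k^{-1}\sum_{u=0}^{k-1}L^u)^mH$ and $b=T^\alpha(1-L)^{\alpha+1/2}f$. Then $\Psi b=f$ and $|H-f|^2\le mk$. Since $(1-L)H$ is a unit impulse,
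$$|b|^2\le CT^{2\alpha}\int_{-\pi}^\pi|\lambda|^{2\alpha-1}\min\{1,|k\lambda|^{-2m}\}\,d\lambda\le C(T/k)^{2\alpha}.$$
Taking $k\asymp T^{2\alpha/(2\alpha+1)}$ in (8) gives the bound on $\omega_t^{-1}$. ∎

**Proof of Proposition 2.** In each case there is an absolute constant $M$ such that the event $\mathcal E=\{|\vartheta|\le M,\ |\vartheta_t|\ge1/M\}$ has probability at least $0.45$. In the second case, it contains $\{\xi_1=-\xi_2\}$. In the third, $E\log(1+U_i)=\log2-1<0$, so the path decays geometrically almost surely.

Let $\tau=\sigma/(10M)$, and suppose that $P(|\mathrm{CI}|<\tau/M)>1/2$ at $\theta=0$. Then $\{0\in\mathrm{CI},\ |\mathrm{CI}|<\tau/M\}$ has probability above $0.4$ at $\theta=0$. By the total variation bound, it has conditional probability above $0.35$ given $\theta=\tau\vartheta$, on $\mathcal E$. There it implies $\theta_t\notin\mathrm{CI}$. The noncoverage therefore exceeds $0.45\times0.35>0.1$, a contradiction. ∎

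## Appendix B: Sufficient Conditions for Assumption 1

**Proof of Proposition 1.** We first bound $g_i=(I-A_i)(g_{i-1}+\ell)$, following the stability argument of Guo (1994). Fix $i\ge1$. Let $u_0=g_i$, $u_l=(I-A_{i+l})u_{l-1}$ and $d_l=u_{l-1}'A_{i+l}u_{l-1}$. Since $0\le A_{i+l}\le I$,
$$|u_{l-1}|^2-|u_l|^2\ge d_l,\qquad|u_l-u_{l-1}|^2\le d_l.$$
It follows that $|A_{i+l}^{1/2}u_0|\le\sum_{n\le l}d_n^{1/2}$, and hence
$$\sum_{l=1}^{n_0}u_0'A_{i+l}u_0\le n_0^2\big(|u_0|^2-|u_{n_0}|^2\big).$$
Because $u_0$ is $\mathcal F_{i-1}$-measurable, $E[|u_{n_0}|^2\mid\mathcal F_{i-1}]\le(1-\lambda_0/n_0^2)|g_i|^2$. Moreover, $|g_{i+n_0}-u_{n_0}|\le n_0$, and $|g_i|\le n_0$ for $i\le n_0$. Since $\lambda_0\le n_0$, Minkowski's inequality and induction give
$$E[|g_i|^2\mid\mathcal F_0]^{1/2}\le\Gamma:=2n_0^3/\lambda_0\quad\text{for all }i.$$

By (5), $e_i=w_i\varepsilon_i+(g_{i-1}-g_i)'\beta_i$. Let $\phi$ be an orthonormal polynomial on $I$ of degree less than $2m$, extended by zero. By (F5), and because $\phi$ has at most $2m$ monotone pieces on $I$, its maximum and total variation are at most $C$.

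The terms $w_i\varepsilon_i$ are martingale differences with conditional variance at most $\sigma_\varepsilon^2|g_{i-1}+\ell|^2$. So $\sum_I\phi_iw_i\varepsilon_i$ has second moment at most $C|I|\Gamma^2\sigma_\varepsilon^2$ given $\mathcal F_0$. For the other term, summation by parts and the Cauchy–Schwarz inequality give
$$\Big|\sum_I\phi_i(g_{i-1}-g_i)'\beta_i\Big|=\Big|\sum_ig_i'(\phi_{i+1}\beta_{i+1}-\phi_i\beta_i)\Big|\le C\|\beta\|_*\Big(\sum_{i=\min I-1}^{\max I}|g_i|^2\Big)^{1/2}.$$
Finally, $2mQ_I=|I|^{-1}\sum_\phi(\sum_I\phi_ie_i)^2$, a sum of at most $2m$ terms. Therefore
$$E\big[Q_I1\{\|\beta\|_*\le\bar b\}\mid\mathcal F_0\big]\le C\Gamma^2(\sigma_\varepsilon+\bar b)^2.$$
This gives Assumption 1(b), and it gives Assumption 1(a) when $\beta$ is $\mathcal F_0$-measurable.

If the eigenvalue bound holds without the expectation, the same recursion gives $|g_i|\le\Gamma$ almost surely. The second term is then at most $C\Gamma\bar b|I|^{1/2}$ for all $I$, on the event $\|\beta\|_*\le\bar b$. Each $|I|^{-1/2}\sum_I\phi_iw_i\varepsilon_i$ is sub-Gaussian with variance proxy $C\Gamma^2\sigma_\varepsilon^2$, and there are at most $2mT^2$ such sums. Their maximum has second moment at most $C\Gamma^2\sigma_\varepsilon^2\log T$, which gives Assumption 1(c). ∎
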